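\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\title{No six visible points but arbitrarily many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\pagestyle{plain}
\begin{abstract}
Visibility graphs of finite planar point sets can have clique number five
and arbitrarily large chromatic number. This answers the question left
open for clique number five by Pfender's construction with clique number six.
\end{abstract}
\maketitle

\section{Introduction}

For a set $P$ of points in the plane, a \emph{blocker} of a pair $x,y\in P$
is a point of $P$ lying strictly between $x$ and $y$. The two points
\emph{see} each other if they have no blocker, and such pairs are the edges
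of the \emph{visibility graph} $G(P)$. We write $\omega(P)$ and $\chi(P)$
for the clique number and the chromatic number of $G(P)$.

In 2005, K\'ara, P\'or, and Wood~\cite{KPW} conjectured that, for finite $P$,
the number $\chi(P)$ is bounded by a function of $\omega(P)$. They proved
that $\chi(P)=\omega(P)$ when $\omega(P)\le3$, and found nine points with
$\omega=4$ and $\chi=5$. Diwan and Roy~\cite{DR} later found a set with
$\omega=4$ and $\chi=6$. Pfender~\cite{Pfender} refuted the conjecture in
2008 by constructing sets with $\omega=6$ and unbounded $\chi$. This left
clique numbers four and five undecided. The latter case is Open Problem~5
in the survey of Ghosh and Goswami~\cite{GG}, which asks for a proof of the
conjecture when $\omega=5$. We show that it fails there too, and that from
clique number five onward the only restriction is $\omega\le\chi$.

\begin{theorem}\label{pairs}
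For all integers $k\ge w\ge5$ there is a finite set $P\subset\Z^2$ with
$\omega(P)=w$ and $\chi(P)=k$.
\end{theorem}

Sets with $\omega\le5$ have recently been studied under a bound on
collinearity. Bonnet~\cite{Bonnet} proved that they have bounded size if no
four points are collinear, and Cambie~\cite{Cambie} showed that they then
have fewer than $880$ points. Cambie passes from cliques to colorings in two
steps. A dense $K_6$-free graph is $5$-colorable apart from a few exceptional
vertices, and these can be cut away by restricting to convex cells, because
a convex cell contains the blockers of its own pairs. Our construction
resembles this decomposition, without using his results.
We first fix a convex cell whose visibility graph is $4$-colorable, and then
place exceptional points outside it, all attached to the same color class.
They can be made to span any graph.

\begin{theorem}\label{embed}
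For every finite graph $H$ with at least one edge there are finite sets
$X\subset P\subset\Z^2$ such that $X$ induces a copy of $H$ in $G(P)$, the
graph $G(P)-X$ is $4$-colorable, and
\[
                 \omega(P)\le\omega(H)+3 .
\]
\end{theorem}

The closest earlier result is Pfender's. He realizes $H$ on points added to
the whole lattice $\Z^2$, which is $4$-colored by the parities of the
coordinates~\cite{KPW}, and obtains $\omega(H)+4$. We keep his use of lattice
points as blockers, together with the classical way of hiding lattice points
by the Chinese remainder theorem (see~\cite{HS}). The new ingredient is to
use only the lattice points above a parabola. A suitable point below the
parabola then sees just finitely many points of one color class, so all later
points can be hidden from these. This saves one vertex in every large clique.

Apart from the existence of triangle-free graphs of large chromatic
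number~\cite{Myc}, the proof is self-contained. The sets it produces are
enormous, and we have not tried to make them small. We do not treat clique
number four.

\section{Proof}

Put
\[
      K=\{(s,t)\in\mathbb R^2: t\ge s^2\},\qquad \Lambda=K\cap\Z^2 .
\]
A lattice point is \emph{even} if both its coordinates are even. For nonzero
$u\in\Z^2$, let $g(u)$ be the greatest common divisor of its coordinates.
The lattice points strictly between distinct $v,x\in\Z^2$ are
\begin{equation}\label{between}
      v+\frac{i}{g(x-v)}\,(x-v),\qquad 0<i<g(x-v).
\end{equation}
In particular, the midpoint of two lattice points that are congruent
modulo~$2$ is a lattice point. For an even point $x\notin K$, let
\[
      Z(x)=\{z\in\Lambda: z\text{ is even and }(x+z)/2\notin K\}.
\]
In any set containing $\Lambda\cup\{x\}$, every even point of $\Lambda$ that
sees $x$ belongs to $Z(x)$, since otherwise the midpoint is a blocker.

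\begin{lemma}\label{finite}
If $x=(a,b)\notin K$ is even, with $a>0$ and $b\ge0$, then $Z(x)$ is finite.
\end{lemma}
\begin{proof}
Let $(s,t)\in Z(x)$. Since $(s,t)\in K$ and the midpoint is not in $K$,
\[
      2s^2\le2t\le2(t+b)<(s+a)^2\le(|s|+a)^2 .
\]
Hence $(\sqrt2-1)|s|<a$, so $|s|<3a$ and $0\le t<8a^2$.
\end{proof}

The next lemma finds a point $x$ such that the segments from $x$ to the
points of one prescribed set contain few lattice points, while the segments
to the points of another contain many.

\begin{lemma}\label{sieve}
Let $S$ and $T$ be disjoint finite sets of even points, and put $q=2|S|+2$.
There are primes $p_z>64q$, for $z\in T$, with the following property. For
every sufficiently large $A$, some even point $x=(a,b)$ satisfies
\begin{equation}\label{box}
      A\le a\le2A,\qquad \frac{A^2}{8q}\le b\le\frac{A^2}{4q},
\end{equation}
as well as $g(x-v)\le2q$ for all $v\in S$ and $p_z\mid g(x-z)$ for all
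$z\in T$.
\end{lemma}
\begin{proof}
Choose distinct primes $p_z>64q$ so large that no two points of $S\cup T$ are
congruent modulo any of them. Let $m$ be their product, with $m=1$ if $T$ is
empty. By the Chinese remainder theorem, the even points $x$ with
$x\equiv z\pmod{p_z}$ for all $z\in T$ form a coset $u+2m\Z^2$, where $u$ is
even. Call a point of this coset a \emph{candidate} if it
satisfies~\eqref{box}. The candidates are the points $u+2m(i,j)$, where $i$
runs through $I=\Theta(A)$ consecutive integers and $j$ through
$J=\Theta(A^2)$ consecutive integers. Here and below, implied constants may
depend on $S$, $T$ and the primes, but not on $A$.

Fix $v\in S$, and suppose that a candidate $x$ has $g(x-v)>2q$. Both points
are even, so $g(x-v)=2d$ for an integer $d>q$. For large $A$, the first
coordinate of $x-v$ is positive and at most $4A$, whence $d\le2A$. Moreover,
$d$ is coprime to $m$, because $p_z\mid d$ would give
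$v\equiv x\equiv z\pmod{p_z}$. For a given such $d$, the congruence
\[
      \frac{u-v}{2}+m(i,j)\equiv(0,0)\pmod d
\]
therefore determines both $i$ and $j$ modulo $d$. So the number of
candidates with $g(x-v)>2q$ is at most
\[
      \sum_{q<d\le2A}\Bigl(\frac Id+1\Bigr)\Bigl(\frac Jd+1\Bigr)
      \le\frac{IJ}{q}+O(A^2\log A).
\]
Summing over $v\in S$ excludes at most $IJ/2+O(A^2\log A)$ of the
$IJ=\Theta(A^3)$ candidates. For large $A$, at least one remains.
\end{proof}

\begin{lemma}\label{place}
Let $S$ and $T$ be disjoint finite sets of even points, and let $C>0$. There
is an even point $x=(a,b)\notin K$, with $a>C$ and $b\ge0$, such that
\begin{enumerate}
\item[(i)] for each $v\in S$, every lattice point strictly between $v$ and
$x$ lies outside $K$ and has first coordinate greater than $C$;
\item[(ii)] for each $z\in T$, some point of $\Lambda$ lies strictly between
$z$ and $x$.
\end{enumerate}
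\end{lemma}
\begin{proof}
Take $q$, the primes $p_z$ and the point $x$ from Lemma~\ref{sieve}, with
$A>C$ large; see Figure~\ref{parabola}. By~\eqref{box},
\[
      \frac1{32q}\le\frac b{a^2}\le\frac1{4q},
\]
so $x\notin K$. For $y\in S\cup T$ and $0<\tau<1$, write
$(s,t)=y+\tau(x-y)$. Then $s=\tau a+O(1)$ and $t=\tau b+O(1)$, and so
\begin{equation}\label{height}
      t-s^2=\tau a^2\Bigl(\frac b{a^2}-\tau\Bigr)+O(A),
\end{equation}
with error terms uniform in $\tau$.

If $y\in S$ and $(s,t)$ is a lattice point, then~\eqref{between} gives
$\tau\ge1/(2q)$. Thus
\[
      t-s^2\le-\frac{A^2}{8q^2}+O(A)<0
      \qquad\text{and}\qquad
      s\ge\frac A{2q}-O(1)>C
\]
for large $A$, which is~(i). If $y\in T$, take $\tau=1/p_y<1/(64q)$. Then
$(s,t)$ is a lattice point, since $p_y\mid g(x-y)$. By~\eqref{height},
\[
      t-s^2\ge\frac{A^2}{64q\,p_y}-O(A)>0
\]
for large $A$. Hence $(s,t)\in\Lambda$, which is~(ii).
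\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,font=\small,
  point/.style={circle,fill=black,inner sep=1.6pt},
  absent/.style={circle,draw=black,fill=white,inner sep=1.8pt}]
  \fill[black!8] plot[domain=-4.4:4.4,samples=60] (\x,{0.15*\x*\x}) -- cycle;
  \draw plot[domain=-4.4:4.4,samples=60] (\x,{0.15*\x*\x});
  \node at (-1.6,2.1) {$K$};
  \draw[dashed] (0,0.4)--(8,2.4);
  \draw (-0.5,-0.35)--(8,2.4);
  \node[point,label=above left:$z$] at (0,0.4) {};
  \node[point,label=above:blocker] at (1.143,0.686) {};
  \node[point,label=left:$v$] at (-0.5,-0.35) {};
  \node[absent] at (3.75,1.025) {};
  \node[point,label=right:$x$] at (8,2.4) {};
\end{tikzpicture}
\caption{Lemma~\ref{place}, not to scale. The segments to $x$ leave $K$
early. For $z\in T$, a lattice point occurs before the exit. For $v\in S$,
the first lattice point (hollow) occurs after it.}
\label{parabola}
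\end{figure}

\begin{proof}[Proof of Theorem~\ref{embed}]
Let $V(H)=\{1,\ldots,h\}$. We choose even points $x_j=(a_j,b_j)\notin K$
with $0<a_1<\cdots<a_h$ and $b_j\ge0$, beginning with $x_1=(2,0)$. Given
$x_1,\ldots,x_{j-1}$, put
\[
      S=\{x_i: i<j,\ ij\in E(H)\},\qquad
      T=\{x_i: i<j,\ ij\notin E(H)\}\cup\bigcup_{i<j}Z(x_i).
\]
These sets consist of even points. They are finite by Lemma~\ref{finite},
and disjoint because each $Z(x_i)$ is contained in $K$. Let $x_j$ be the
point given by Lemma~\ref{place} with $C=a_{j-1}$.

Put $X=\{x_1,\ldots,x_h\}$. Choose a rectangle $R$ containing $X$ and
$[0,2]^2$, and let
\[
                     P=(\Lambda\cup X)\cap R .
\]
As $R$ is convex, a pair of points of $P$ has the same blockers in $P$ as in
$\Lambda\cup X$. The graph $G(P)$ has the following three properties.

\smallskip
\emph{(a) Two points of $P\setminus X$ that are congruent modulo $2$ do not
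see each other.} Their midpoint is a lattice point of the convex set $K$,
and so it blocks them. In particular, $G(P)-X$ is $4$-colorable.

\smallskip
\emph{(b) For $i<j$, the points $x_i$ and $x_j$ see each other if and only
if $ij\in E(H)$.} If $ij\notin E(H)$, then Lemma~\ref{place}(ii) provides a
blocker. If $ij\in E(H)$, then by Lemma~\ref{place}(i) a blocker would lie
outside $K$, hence in $X$, and would have first coordinate strictly between
$a_{j-1}$ and $a_j$. There is no such point.

\smallskip
\emph{(c) An even point $z\in P\setminus X$ sees at most one point of $X$.}
Suppose that $i$ is the least index for which $z$ sees $x_i$. Then
$z\in Z(x_i)$. For every $j>i$, the point $z$ was therefore in $T$ when $x_j$
was chosen, and Lemma~\ref{place}(ii) provides a blocker of $z,x_j$.

\smallskip
By~(b), the set $X$ induces a copy of $H$. Now consider a clique of $G(P)$.
All points of $X$ are even, so by~(a) the clique has at most three points
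that are not even, one from each remaining class modulo~$2$. If its even
points all lie in $X$, there are at most $\omega(H)$ of them. Otherwise
exactly one of them lies outside $X$, by~(a), and at most one lies in $X$,
by~(c). Since $\omega(H)\ge2$, the clique has at most $\omega(H)+3$ points in
both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
First let $w=5$. By Mycielski's theorem~\cite{Myc}, there is a finite
triangle-free graph $H$ with chromatic number at least $k$. The set $P$
constructed above for this graph has $\omega(P)\le5$ and $\chi(P)\ge k$.
It contains
\[
          F=\{(0,0),\ (0,1),\ (1,1),\ (1,2),\ (2,0)\}.
\]
The only other lattice point in $\operatorname{conv}(F)$ is $(1,0)$, which
is not in $P$. Since no three points of $F$ are collinear, $F$ is a clique
of $G(P)$.

As long as the current set is larger than $F$, it is not contained in
$\operatorname{conv}(F)$, so its convex hull has a vertex outside $F$. Delete
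such a vertex. It blocks no pair, so the visibility graph loses this vertex
and is otherwise unchanged. The clique number stays equal to $5$, and the
chromatic number drops by at most one. The process ends at $F$, where
$\chi(F)=5$. Hence one of the sets along the way has chromatic number
exactly $k$.

For $w>5$, start from a set with $\omega=5$ and $\chi=k-w+5$. Add $w-5$
lattice points one at a time, each on no line through two points already
present. Each new point sees all earlier points and blocks no pair, so it
raises both $\omega$ and $\chi$ by exactly one.
\end{proof}

\section*{Acknowledgments and use of AI}

The topic of this note comes from Cambie's paper~\cite{Cambie}. The
construction, the proofs and the text were produced by an AI system. No step
relies on computer calculation.

\end{document}
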